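\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\NN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Recurrence forces Lie symmetries\\ for integrable diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a smooth or analytic diffeomorphism of an open subset of $\R^n$ with $n-1$ first integrals. Cima, Gasull and Ma\~nosa showed that a smooth nonvanishing solution of $\mu(F(z))=\det(DF(z))\mu(z)$ makes an iterate of $F$ act by rotations on regular closed level curves. We assume only that recurrent points are dense. We prove that at each such curve either the rotation function is stationary, or an iterate of $F$ has smooth, respectively analytic, action--angle coordinates, and hence a solution $\mu$ exists. There is no arithmetic condition on the rotation number. It follows that the rotation number of any smooth family of circle diffeomorphisms, each conjugate to a rotation, is differentiable everywhere. Examples show that neither recurrence nor the exclusion of stationary curves can be omitted.
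\end{abstract}

\noindent{\sl Mathematics Subject Classification:} 37C05, 37E10, 37E45, 37C79.

\noindent{\sl Keywords:} Integrable maps, Lie symmetries, rotation number, smooth linearization.

\section{Introduction}

The Lyness map $(x,y)\mapsto(y,(a+y)/x)$, $a>0$, leaves invariant a family of closed curves in the first quadrant and is conjugate to a rotation on each of them. Zeeman \cite{Z} deduced this from algebraic geometry, and Beukers and Cushman \cite{BC} found a vector field whose flow carries the map along the curves. Cima, Gasull and Ma\~nosa \cite{CGM} identified the general mechanism. Let $F$ be a diffeomorphism of an open set $\mathcal U\subset\R^n$ with first integrals $V=(V_1,\dots,V_{n-1})$. In their terminology, $F$ satisfies \emph{condition $\mu$} when a smooth function $\mu$ solves
\begin{equation}\label{mu}
\mu(F(z))=\det(DF(z))\,\mu(z).
\end{equation}
The field $X_\mu=\mu\,\nabla V_1\times\dots\times\nabla V_{n-1}$ is then a \emph{Lie symmetry}, that is, $X_\mu\circ F=DF\,X_\mu$. By \cite[Theorem 2]{CGM}, on each regular orbit of $X_\mu$ whose level set has finitely many components, some iterate of $F$ is conjugate to a rotation or a translation.

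In that theorem $\mu$ is part of the data. So are the commuting vector fields in Yagasaki's recent extension to tori and cylinders \cite{Ya}. Our aim is to obtain the symmetry from a topological hypothesis. We consider closed level curves, since on a line every increasing homeomorphism without fixed points is conjugate to a translation.

On a single circle this cannot be done. Smooth linearization holds for Diophantine rotation numbers, by the theorem of Herman and Yoccoz \cite{H,Yo}, but fails in general, even for analytic maps \cite{A}. For families, the closest result we know is due to Parkhe \cite{P}. He proved that a $C^2$ torus map $(x,t)\mapsto(f_t(x),t)$, with $f_t$ of rotation number $t$, is \emph{topologically} conjugate to the linear Dehn twist. He also proved that a strictly monotone rotation number is differentiable where its value is \emph{rational}; see also \cite{G}.

We fix the following setting. Let $\T=\R/\Z$ and $r\in\{\infty,\omega\}$, and let $F$ and $V$ be of class $C^r$.
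\begin{itemize}
\item A \emph{regular circle} is a compact component $\gamma$ of a level set of $V$ on which $DV$ has rank $n-1$. It has a neighbourhood, called a \emph{tube}, with $C^r$ coordinates $(x,t)\in\T\times B$, where $t=V$ and $B\subset\R^{n-1}$ is a ball. We write $\gamma=\{t=t_0\}$.
\item If the tube contains a recurrent point, some iterate has on it the form $F^M(x,t)=(f_t(x),t)$, with $f_t$ orientation preserving (Lemma \ref{red}). The \emph{rotation function} $\rho(t)$ is the translation number of a lift of $f_t$ depending continuously on $t$. It is continuous.
\item The circle $\gamma$ is \emph{stationary} if $\rho$ has a local extremum at $t_0$, or is differentiable at $t_0$ with $d\rho(t_0)=0$.
\end{itemize}

\begin{teo}\label{main}
Assume that the recurrent points of $F$ are dense in a tube around the regular circle $\gamma$. Then the following are equivalent.
\begin{itemize}
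\item[(a)] The circle $\gamma$ is not stationary.
\item[(b)] For some $j\ge1$ and $v\in\R^{n-1}$, the derivative of $f_t^j(x)$ with respect to $t$ in the direction $v$, at $t=t_0$, vanishes for no $x$.
\item[(c)] Near $\gamma$ there are $C^r$ coordinates $(\theta,t)$, with $\theta\in\T$ and $t=V$, in which
$$F^M(\theta,t)=(\theta+\rho(t),t).$$
The function $\rho$ is $C^r$ near $t_0$, and $d\rho(t_0)\ne0$.
\end{itemize}
When they hold, $F^M$ satisfies condition $\mu$ near $\gamma$ with a nonvanishing $\mu$ of class $C^r$. When they fail and $F^M|_\gamma$ is topologically conjugate to a rotation, $\rho$ is differentiable at $t_0$ and $d\rho(t_0)=0$.
\end{teo}

Since (c) implies that all points near $\gamma$ are recurrent, the theorem characterizes the circles with nondegenerate action--angle coordinates. It covers Liouville rotation numbers, assumes no regularity of $\rho$, and needs no bound on the number of components of the level sets. Its first consequence is that a measurable solution of (\ref{mu}) can be replaced by a regular one.

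\begin{corol}\label{c1}
Let $\gamma$ be a regular circle invariant by an iterate of $F$. Assume that (\ref{mu}) holds almost everywhere for a real measurable $\mu$ with $1/\mu$ locally integrable. If $\gamma$ is not stationary, then (c) holds.
\end{corol}

The next result is a converse to the theorem of \cite{CGM}.

\begin{corol}\label{c2}
Let $F(x,t)=(f_t(x),t)$ be a $C^r$ diffeomorphism of a tube, with $f_t$ orientation preserving.
\begin{itemize}
\item[(i)] If every $f_t$ is topologically conjugate to a rotation, then $\rho$ is differentiable everywhere, and (c) holds wherever $d\rho\neq0$.
\item[(ii)] If $\rho$ is constant on no open set, then the stationary circles form a closed nowhere dense set, and $F$ satisfies condition $\mu$ with a $C^\infty$ function vanishing exactly on that set.
\end{itemize}
\end{corol}

Parkhe's conjugacy turns out to be as regular as the map.

\begin{corol}\label{c3}
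A $C^r$ diffeomorphism $(x,t)\mapsto(f_t(x),t)$ of $\T^2$ such that each $f_t$ preserves orientation and has rotation number $t$ is $C^r$ conjugate to $(x,t)\mapsto(x+t,t)$.
\end{corol}

Unlike \cite{CGM}, we require $C^\infty$ regularity. We also do not decide whether $d\rho$ is continuous at the stationary circles in Corollary \ref{c2}(i).

The proof uses several known ideas. The distortion estimates of Lemma \ref{dist}(a),(b) are those of Denjoy and Yoccoz \cite{Yo}, reproved here with the uniformity we need. Lemma \ref{dist}(c) and Lemma \ref{poly} rest on the quadratic growth phenomenon of Polterovich and Sodin \cite{PS}, studied on the circle by Watanabe \cite{W}. Newton schemes in which a structural hypothesis makes the obstructions quadratically small appear in \cite{R,I,M}. We pass from analytic to smooth maps by the smoothing method of Moser and Zehnder, in the form given in \cite{S}.

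Section \ref{prel} contains the estimates, a local linearization theorem, and the two propositions on which Theorem \ref{main} rests. The statements above are proved in Section \ref{proofs}. Section \ref{ex} shows that their hypotheses are needed.

\section{Preliminary results}\label{prel}

\subsection{Reduction to a family of circle maps}

From now on $f_t$ denotes a lift, $D=\partial_x$, and
$$\Delta_{p,q}(x,t)=f_t^q(x)-x-p .$$
We use two elementary facts. First, $\Delta_{p,q}(\cdot,t)$ takes the value $q\rho(t)-p$. Second, for integers $a,b,a',b'$ there is the \emph{order principle}:
$$a\rho(t)-b<a'\rho(t)-b'\quad\Longrightarrow\quad f_t^a(x)-b<f_t^{a'}(x)-b'\ \text{ for all }x.$$
Recurrence enters only through the following condition, which is preserved by conjugacy and by passing to iterates:
\begin{equation}\tag{S}
\text{for all $t$, $p$ and $q\geq1$, the function $\Delta_{p,q}(\cdot,t)$ does not take both signs.}
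\end{equation}
We call $t_0$ \emph{good} if, for $t$ near $t_0$, there is a $C^r$ family of lifts of circle diffeomorphisms $\theta_t$ with $\theta_t\circ f_t=\theta_t+\rho(t)$, and $d\rho(t_0)\ne0$. With the normalization $\theta_t(0)=0$, the map $\theta_t$ is unique when $\rho(t)$ is irrational. Such parameters are dense near a good one, so the normalized family is unique.

\begin{lem}\label{red}
(i) If an iterate $F^M$ sends some point of a tube into the tube, it maps each circle of the tube onto itself, and $F^{2M}$ preserves their orientation.

(ii) If recurrent points are dense in the tube, then (S) holds.

(iii) A parameter that is good for $(f_t^j)$ is good for $(f_t)$.
\end{lem}

\begin{proof}
(i) The map $F^M$ permutes the components of each level set. Hence it fixes the circle $\T\times\{t\}$ as soon as it sends one of its points into the tube. The set of such $t$ is nonempty, open and closed in $B$.

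(ii) A point recurrent for $F$ is recurrent for its iterates. Consider the open set of points $(x,t)$ such that $\Delta_{p,q}(x,t)\ne0$ and $\Delta_{p,q}(\cdot,t)$ takes both signs. The orbit of such an $x$ under $f_t^q-p$ converges monotonically to a fixed point, so $(x,t)$ is not recurrent. The set is therefore empty.

(iii) The map $\theta_tf_t\theta_t^{-1}$ commutes with the rotation by $j\rho(t)$. So it is a rotation for a dense set of $t$, and then for all $t$ near $t_0$.
\end{proof}

\subsection{Distortion estimates}

Let $t$ range over a compact set, and fix an irrational $\alpha$ with convergents $p_\nu/q_\nu$. The constants implied by $\lesssim$ and $\asymp$ do not depend on $x$, $t$ or $\nu$. For $\nu\ge2$ we say that $t$ is \emph{of order $\nu$} if
$$|\rho(t)-\alpha|\le 1/(4q_\nu^2).$$
For such $t$ we write $f=f_t$, $\rho=\rho(t)$, $p=p_\nu$, $q=q_\nu$, and
$$\varphi=f^{q_{\nu-1}}-p_{\nu-1},\qquad \psi=f^q-p,\qquad m=m_\nu=|\varphi-\id|,\qquad Y=\psi-\id .$$
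Since $1/(2q)<|q_{\nu-1}\alpha-p_{\nu-1}|<1/q$, we have
$$\beta:=|q_{\nu-1}\rho-p_{\nu-1}|\in\Big[\frac1{4q},\frac2q\Big],\qquad |q\rho-p|\le\frac2q .$$
In particular $0<m\lesssim1$. Let $I(x)$ be the interval with endpoints $\varphi^{\pm30}(x)$. Put $\NN_j=D\log Df^j$ and $\e=(\max m)^{1/2}$.

\begin{lem}\label{dist}
Let $t$ be of order $\nu$ and $0\le j\le q$.
\begin{itemize}
\item[(a)] We have $Df^j\asymp (m\circ f^j)/m$ and $|Y|\lesssim m$. On $I(x)$ we have $m\asymp m(x)$, and both components of $I(x)\setminus\{x\}$ have length $\asymp m(x)$. The intervals $f^i(I(x))$, $0\le i<q$, cover the circle.
\item[(b)] We have $|\NN_j|\lesssim\e/m$ and $|\log D\varphi|+|\log D\psi|\lesssim\e$.
\item[(c)] Suppose $\rho\ne p/q$ and put $Q=1/(q|q\rho-p|)\ge1/2$. Then $m/|Y|\lesssim Q+\e Q^2$ at every point, and $m/|Y|\lesssim Q$ at some point.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $|i\rho-ip/q|\le 2i/q^2$. By the order principle, the intervals $f^i(I(x))$ with $0\le i<q$ cover the circle, and those with $0\le i<2q$ have bounded multiplicity. The multiplicity stays bounded if $30$ is replaced by $31$. Thus, for $j\le2q$, the function $\log Df^j$ varies by $O(1)$ on these intervals. As $f^j$ commutes with $\varphi$, this gives $Df^j\asymp(m\circ f^j)/m$ for $j\le 2q$.

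For $\chi\in\{\varphi,\psi\}$ we have
\begin{equation}\label{transp}
\log D\chi(f^iy)-\log D\chi(y)=\log Df^i(\chi y)-\log Df^i(y).
\end{equation}
Take $\chi=\varphi$ and $y\in I(x_*)$, where $D\varphi(x_*)=1$. We get $D\varphi\asymp1$ everywhere, which yields the assertions on $I(x)$. Finally $|q\rho-p|\le8\beta$, so $\psi(x)\in I(x)$ and $|Y|\lesssim m$.

(b) For $j\le2q$ the Schwarzian derivative satisfies
$$|Sf^j|\lesssim\sum_{i<j}(Df^i)^2\lesssim m^{-2}\sum_{i<j}(m\circ f^i)^2\lesssim \e^2/m^2,$$
because $\sum_{i<j}m\circ f^i\lesssim1$. Now $Sf^j=D\NN_j-\NN_j^2/2$. Evaluating at a maximum of $|\NN_j|$ gives $|\NN_j|\lesssim\e/\min m$. Write any point as $f^i(y)$, with $i<q$ and $y\in I(x_{\min})$, where $x_{\min}$ minimizes $m$. For $j\le q$, the identity
$$\NN_j(f^iy)\,Df^i(y)=\NN_{i+j}(y)-\NN_i(y)$$
and (a) give the first bound. The second follows from it and (\ref{transp}), taking $y\in I(x_*)$ with $D\chi(x_*)=1$.

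(c) The function $Y$ has no zeros, and $|D^2Y|\lesssim\e/m$. Fix $x$, and put $\xi=|Y(x)|/m(x)$ and $\varrho=c\min(1,\sqrt{\xi/\e})$, with $c$ a small constant. For $|y|\le\varrho\, m(x)$,
$$|Y(x+y)|+|Y(x-y)|\le 2|Y(x)|+O(\e y^2/m(x))\lesssim\xi\, m(x).$$
By the order principle, $O(Q)$ iterates of $\psi$ take $x$ out of $I(x)$. Hence $Q\xi\gtrsim\varrho$, which is the first claim. One of these $O(Q)$ steps has length $\gtrsim m(x)/Q$, which is the second.
\end{proof}

\begin{lem}\label{poly}
For each $k$ there is $K$, independent of $\nu$, such that at parameters of order $\nu$ all derivatives of $\Delta_{p_\nu,q_\nu}$ in $(x,t)$ of order at most $k$ are bounded by $q_\nu^K$.
\end{lem}

\begin{proof}
Such a parameter is of order $i$ for all $2\le i\le\nu$. Lemma \ref{dist}(c) gives $m_{i+1}\gtrsim(q_i/q_{i+1})^2m_i$ for $i<\nu$, and $m_2$ is bounded below by compactness. Since $q_\nu$ grows at least exponentially, $m_\nu\ge q_\nu^{-K_0}$ for some $K_0$. So $Df^j\lesssim q_\nu^{K_0}$ for $j\le q_\nu$.

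Put $x_j=f_t^j(x)$. Any derivative $\partial$ in $(x,t)$ satisfies $\partial x_{j+1}=Df(x_j)\,\partial x_j+R_j$, where $R_j$ is a polynomial, with bounded coefficients, in derivatives of $x_j$ of lower order. Solving this recursion and using induction on the order proves the lemma.
\end{proof}

\subsection{A local theorem without arithmetic conditions}

We first treat one parameter. Let
$$\mathcal D_s=\{(x,t)\in\C/\Z\times\C:\ |\im x|+|\im t|<s,\ |\re t|<1+s\}.$$
Let $\Pi_s$ be its projection to the $t$-plane and $\|\cdot\|_s$ the supremum norm on $\mathcal D_s$. Holomorphic maps are real at real points, compositions are taken in $x$, and means are taken over $x\in\T$.

\begin{lem}\label{step}
There is $c>0$ with the following property. Let $0<8\sigma\le s\le1$, $0<\delta\le1/4$ and $0<\e\le c\sigma^{100}$. Let
$$G(x,t)=x+\Omega(t)+\delta g(x,t)$$
be holomorphic on $\mathcal D_s$, where $g$ has zero mean, $\|g\|_s\le\e$ and $|\Omega'-\delta|\le\delta/2$. Assume one of the following:
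\begin{itemize}
\item[(A)] $G$ satisfies (S);
\item[(B)] $s=8\sigma$, and some real family $\tilde G$ satisfying (S) has $|\tilde G-G|\le\delta\e^2$ at real points.
\end{itemize}
Then there are holomorphic $u,\Omega_+,g_+$ on $\mathcal D_{s-7\sigma}$, with $g_+$ of zero mean, such that
$$G\circ(\id+u)=(\id+u)\circ(\id+\Omega_++\delta g_+)$$
at real points, and
$$|g_+|\le\e^{3/2},\qquad |u|+|\nabla u|\le\e^{3/4},\qquad |\Omega_+-\Omega|+|\Omega_+'-\Omega'|\le\delta\e .$$
\end{lem}

\begin{proof}
Here the implied constants are absolute. Put $N=\lceil\log(1/\e)/(12\pi\sigma)\rceil$. If $c$ is small, then $N\ge1/\sigma$ and $N^6\e^{1/6}$ is as small as we wish. In case (A) put $\tilde G=G$ and $y=s-6\sigma$. In case (B) put $y=0$. The Fourier coefficients of $g$ satisfy
$$|\hat g_k(t)|\le\e\, e^{-2\pi|k|(s-|\im t|)}.$$
For $0<|k|\le N$ let $E_k=e^{2\pi ik\Omega}-1$. By the bound on $\Omega'$, the zeros of $E_k$ are real, simple and $1/N$-separated. Let $Z_k$ be the set of those in $\Pi_{s-\sigma}$. It has $O(N)$ elements.

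\emph{Resonant coefficients.} Let $\tau\in Z_k$, $q=|k|$ and $p=q\Omega(\tau)\in\Z$. For real $t$ with $|t-\tau|\le\e$, for $|\im x|\le y$ and for $j\le q$, we have $\tilde G_t^j(x)=x+jp/q+O(q\e)$. Cauchy's estimate gives
\begin{equation}\label{res}
\tilde G_t^q(x)-x-p=q(\Omega(t)-\Omega(\tau))+\delta\sum_{j<q}g(x+jp/q,\tau)+O(\delta q^2\e^2/\sigma).
\end{equation}
The sum has zero mean. So the mean of the left side has opposite signs at $t=\tau\pm\e$ and vanishes at some $t$ in between. For that $t$, (S) forces the left side to vanish for all real $x$, and hence for $|\im x|\le y$. The $k$-th Fourier coefficient of the sum is $q\hat g_k(\tau)$. Therefore
$$|\hat g_k(\tau)|\lesssim N^2\e^2e^{-2\pi|k|y}.$$

\emph{Division.} Define
$$e_k(t)=\sum_{\tau\in Z_k}\frac{\hat g_k(\tau)\,E_k(t)}{E_k'(\tau)(t-\tau)},\qquad u_k=\delta\,\frac{\hat g_k-e_k}{E_k}.$$
Both are holomorphic on $\Pi_{s-\sigma}$. Since $|E_k(t)|\lesssim|k|\delta|t-\tau|e^{2\pi|k||\im t|}$ and $|E'_k(\tau)|\gtrsim|k|\delta$,
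$$|e_k(t)|\lesssim N^3\e^2e^{-2\pi|k|(y-|\im t|)} .$$
At points of $\Pi_{s-\sigma}$ at distance at least $1/(4N)$ from all zeros we have $|E_k|\gtrsim\delta/N$. Apply the maximum principle on the discs of radius $1/(4N)$ around the zeros. On $\Pi_{s-2\sigma}$ we obtain
$$|u_k(t)|\lesssim N\e\, e^{-2\pi|k|(s-|\im t|)}+N^4\e^2e^{-2\pi|k|(y-|\im t|)}.$$
Let
$$u=\sum_{0<|k|\le N}u_ke^{2\pi ikx},\qquad \mathcal E=\sum_{0<|k|\le N}e_ke^{2\pi ikx}+\sum_{|k|>N}\hat g_ke^{2\pi ikx}.$$
Then $\tilde u(x,t):=u(x+\Omega(t),t)$ equals $u+\delta(g-\mathcal E)$. In both cases $e^{2\pi N(s-6\sigma-y)}\lesssim\e^{-1/3}$, and $e^{-12\pi N\sigma}\le\e$. Hence
$$\|\mathcal E\|_{s-6\sigma}\lesssim N^4\e^{5/3},\qquad \|u\|_{s-6\sigma}+\|\tilde u\|_{s-6\sigma}\lesssim N^2\e .$$

\emph{The new map.} The equation $G\circ(\id+u)=(\id+u)\circ(\id+\Omega+\delta w)$ reads
$$w+\frac{\tilde u(x+\delta w)-\tilde u(x)}{\delta}=g(x+u)-g(x)+\mathcal E .$$
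The contraction principle solves it on $\mathcal D_{s-13\sigma/2}$, with $|w|\lesssim N^4\e^{5/3}$. Let $\bar w$ be the mean of $w$, and set $\Omega_+=\Omega+\delta\bar w$ and $g_+=w-\bar w$. Cauchy's estimates finish the proof.
\end{proof}

\begin{propo}\label{local}
There is $\eta>0$ with the following property. Let
$$f_t(x)=x+\alpha+\delta(t_1+g(x,t)),\qquad \alpha\in\R,\quad 0<\delta\le1/4,$$
be a $C^r$ family satisfying (S) near the segment $J=[-3,3]\times\{0\}\subset\R^{n-1}$. If the restriction of $g$ to $\T\times J$ has $C^{200}$ norm less than $\eta$, then every point of $[-1/2,1/2]\times\{0\}$ is good.
\end{propo}

\begin{proof}
\emph{One parameter, $r=\infty$.} Multiply $g$ by a cutoff in $t$ equal to $1$ on $[-2,2]$. We use the following smoothing lemma \cite[Lemma 3]{S}. For $0<s\le1$ there is an entire function, real at real points and periodic in $x$, which for $|\im z|\le s$ and every $k$ differs by at most $C_k\|g\|_{C^k}s^k$ from the Taylor polynomial of degree $k$ of $g$ at $\re z$. Let $s_i=32^{-i}/4$, and let $g_i$ be this function for $s=4s_i$. Then
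$$\eta_i:=\sup_{l\ge i}\Big(\|g_{l+1}-g_l\|_{4s_{l+1}}+\sup_{\R^2}|g-g_l|\Big)\le C'_k\|g\|_{C^k}s_i^k .$$
Put $\e_0=C\eta^{1/2}$, with $C$ a large absolute constant, and
$$\e_{i+1}=\max(\e_i^{5/4},2\eta_{i+1}^{1/2}).$$
If $\eta$ is small, then $4\eta_i\le\e_i^2$ and $\e_i\le c(s_i/8)^{100}$ for all $i$, and $\sum\e_i^{3/4}$ is small. Moreover $\e_i=O(s_i^k)$ for every $k$.

Let $f^{(i)}$ be the family with $g_i$ in place of $g$. We construct $h_i$ on $\mathcal D_{4s_i}$, with $|\nabla(h_i-\id)|\le1/10$, and $G_i$ satisfying the bounds of Lemma \ref{step} for $(s,\e)=(s_i,\e_i)$, such that
$$f^{(i)}\circ h_i=h_i\circ G_i .$$
Start with $h_0=\id$ and $G_0=f^{(0)}$, including the mean of $\delta g_0$ in $\Omega_0$.

At stage $i$, the real family $h_i^{-1}fh_i$ satisfies (S) and is $2\delta\eta_i$-close to $G_i$. So case (B) applies. It gives $u_i$ and a new map $G_+$ on $\mathcal D_{s_i/8}=\mathcal D_{4s_{i+1}}$. Put $h_{i+1}=h_i\circ(\id+u_i)$. Both $h_{i+1}$ and $G_+$ send $\mathcal D_{2s_{i+1}}$ into $\mathcal D_{3s_{i+1}}$. On $\mathcal D_{2s_{i+1}}$ we can therefore define $G_{i+1}=h_{i+1}^{-1}f^{(i+1)}h_{i+1}$, and $|G_{i+1}-G_+|\le2\delta\eta_i$. After the mean is absorbed in $\Omega_{i+1}$, the new error is at most $\e_i^{3/2}+4\eta_i\le\e_{i+1}$. Also $|\Omega_{i+1}'-\Omega_i'|\le2\delta\e_i$ on $\Pi_{s_{i+1}}$. The bounds on $\Omega'_i$ and $\nabla h_i$ persist because $\sum\e_i^{3/4}$ is small.

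By Cauchy's estimates, $h_i$ and $\Omega_i$ converge in $C^\infty$ for $|t|\le1$. The limits satisfy $f_t(h(x,t))=h(x+\rho(t),t)$ and $\rho'\ge\delta/2$.

\emph{One parameter, $r=\omega$.} Now $\|g-g_i\|_{4s_i}=O(s_i^k)$ for every $k$. At a sufficiently late stage, use $g$ itself in place of $g_i$. We obtain a map $G$, analytically conjugate to $f$, whose error $\e$ on some $\mathcal D_s$ is less than any prescribed constant times $s^{100}$. This map satisfies (S). Apply case (A) repeatedly, with $\sigma_l=2^{-l}s/28$ and errors $\e^{(3/2)^l}$. Since $\sum_{l\ge0}7\sigma_l=s/2$, the conjugacies converge on $\mathcal D_{s/2}$.

\emph{Several parameters.} The hypotheses hold on all segments close to $J$. The bounds obtained above are uniform on them, since they depend only on the $C^k$ norms of $g$, or on a holomorphic extension of $g$. Choose a basis $v_1,\dots,v_{n-1}$ of vectors close to $(1,0,\dots,0)$. Linearizing along segments parallel to $v_l$ gives normalized conjugacies $\theta^{(l)}_t$ near the given point. By the uniform bounds and uniqueness on each segment, $\theta_t^{(l)}(x)$ is continuous in $(x,t)$. These functions agree when $\rho(t)$ is irrational, hence everywhere.

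Their common value has uniformly bounded pure derivatives of each order $k$ along $\partial_x,v_1,\dots,v_{n-1}$, with bounds $C^{k+1}k!$ if $r=\omega$. A continuous function with this property is $C^\infty$, by elliptic regularity, and is analytic in the second case \cite{B}.
\end{proof}

\subsection{Circles with twist}

\begin{propo}\label{twist}
If (S) and condition (b) of Theorem \ref{main} hold, then $t_0$ is good.
\end{propo}

\begin{proof}
By Lemma \ref{red}(iii) and an affine change of parameters, we may assume that $t_0=0$ and $\partial f_t/\partial t_1\ge c>0$ near $0$. The hypothesis on $g$ in Proposition \ref{local} involves only the $t_1$-axis, so we work there and write $t=t_1$. Let $\alpha=\rho(0)$.

Suppose first that $\alpha$ is Diophantine. By the Herman--Yoccoz theorem \cite{H,Yo}, $f_0$ is $C^r$ conjugate to a rotation, so we may assume $f_0=\id+\alpha$. Let $w=\partial_tf|_{t=0}$, with mean $\bar w>0$. The equation $u(x+\alpha)-u(x)=w(x)-\bar w$ has a $C^r$ solution. Conjugating by $\id+tu$ gives $f_t=\id+\alpha+\bar wt+O(t^2)$. After rescaling $t$ by a small factor, Proposition \ref{local} applies.

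Suppose now that $\alpha$ is rational or Liouville. In the first case let $p/q=\alpha$. In the second let $p/q$ be a convergent with $q$ large and $|q\alpha-p|\le q^{-L}$, where $L$ will be fixed below. Write $\Delta=\Delta_{p,q}$. The chain rule gives $\partial_t\Delta\ge c$. Choose $x_0$ with $\Delta(x_0,0)=q\alpha-p$. Then $\Delta(x_0,\cdot)$ changes sign at some $\tau$ with
$$|\tau|\le|q\alpha-p|/c .$$
By (S), $\Delta(\cdot,t)\le0$ for $t<\tau$ and $\Delta(\cdot,t)\ge0$ for $t>\tau$. Thus $\Delta(\cdot,\tau)\equiv0$.

Put $Z=\partial_t\Delta(\cdot,\tau)\ge c$ and $b=(\int_0^1dx/Z)^{-1}\geq c$. In the coordinate $X=b\int_0^xdy/Z(y)$, the map $f_t^q-p$ becomes
\begin{equation}\label{nf}
X\mapsto X+b(t-\tau)+(t-\tau)^2W(X,t),
\end{equation}
with $W$ of class $C^r$. The substitution $t=\tau+\varrho s$ puts (\ref{nf}) in the form of Proposition \ref{local}, with $\delta=b\varrho$ and $g=\varrho s^2W/b$. In the rational case $\tau=0$, and it suffices to take $\varrho$ small.

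In the Liouville case write $q=q_\nu$, and let $K$ be given by Lemma \ref{poly} with $k=203$. Since $\rho$ is monotone, $\tau$ is of order $\nu$. As long as the parameters between $\tau$ and $t$ are of order $\nu$,
$$|q\rho(t)-p|\le\max|\Delta(\cdot,t)|\le q^K|t-\tau| .$$
Hence, for $L\geq2$ and $q$ large, all $t$ with $|t-\tau|\le q^{-K-2}$ are of order $\nu$. On this interval, $b$ and the $C^{200}$ norm of $W$ are at most $q^{K'}$, where $K'\ge K+2$ is independent of $q$ and $L$. So Proposition \ref{local} applies with $\varrho=q^{-K'-1}$ when $q$ is large. Taking $L=K'+2$ we get $|\tau|<\varrho/2$. Thus $0$ is good for $(f_t^q)$, and therefore for $(f_t)$.
\end{proof}

\subsection{Circles without twist}

\begin{propo}\label{flat}
Assume that (S) holds and condition (b) of Theorem \ref{main} fails. Then one of the following holds:
\begin{itemize}
\item $\rho$ is differentiable at $t_0$ and $d\rho(t_0)=0$;
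\item $\rho(t_0)=p/q$, $\Delta_{p,q}(\cdot,t_0)\not\equiv0$, and $\rho$ has a local extremum at $t_0$.
\end{itemize}
\end{propo}

\begin{proof}
Let $t_0=0$ and $\alpha=\rho(0)$. Suppose first that $\alpha=p/q$, and put $\Delta=\Delta_{p,q}$. If $\Delta(x_0,0)>0$ for some $x_0$, then (S) gives $\Delta(\cdot,t)\ge0$ for small $t$, so $\rho$ has a local minimum at $0$. The negative case is symmetric.

If $\Delta(\cdot,0)\equiv0$, we argue as in \cite{P}. Let $v=t/|t|$ and let $x_v$ be a zero of $\partial_v\Delta(\cdot,0)$. Then $|\Delta(x,t)|\lesssim|t|(|t|+|x-x_v|)$. The orbit of $x_v$ under $f_t^q-p$ thus needs $\gtrsim|t|^{-1}\log(1/|t|)$ steps to move a distance $1$. Hence $\rho(t)-\alpha=o(|t|)$.

For the rest of the proof $\alpha$ is irrational. We restrict the family to a line through $0$ with a unit direction vector, so that $t\in\R$. All estimates will be uniform in the direction. Put
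$$A_j=\partial_tf^j/Df^j,\qquad \chi^*A=(A\circ\chi)/D\chi .$$
Then
\begin{equation}\label{coc}
A_{i+j}=A_i+(f^i)^*A_j ,
\end{equation}
and by hypothesis each $A_j(\cdot,0)$ has a zero.

Let $c_0,\kappa\in(0,1)$ be small constants to be chosen. For large $\lambda$, let $H(\nu,\lambda)$ be the statement that
$$|A_j|\le\lambda m_\nu,\qquad|DA_j|\le\kappa\lambda,\qquad|\partial_tA_j|\le\lambda^2m_\nu$$
for $0\le j\le q_\nu$ and all $t$ of order $\nu$ with $|t|\le c_0/\lambda$. It becomes weaker as $\lambda$ grows. For each $\nu$ it holds for some $\lambda$, by compactness. We shall show that $\lambda=o(q_\nu^2)$ suffices. Below we assume $H(\nu,\lambda)$ and use the notation of Lemma \ref{dist}. Implied constants do not depend on $\kappa$ or $\lambda$.

\medskip
\emph{Step 1. Every $t$ with $|t|\le c_0/\lambda$ is of order $\nu$.} Suppose that all parameters between $0$ and such a $t$ are of order $\nu$. Since $|\partial_tm|\lesssim\lambda m$, we have $m(x,t)\asymp m(x,0)$. By (\ref{coc}) and Lemma \ref{dist}, $|A_{16q}|\lesssim\lambda m$, so
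$$|\psi_t^{16}(x)-\psi_0^{16}(x)|\lesssim\lambda|t|\,m(x,0).$$
Fix $c_0$ so small that this places $\psi_t^{16}$ between $\varphi_0^{-1}\psi_0^{16}$ and $\varphi_0\psi_0^{16}$. Comparing translation numbers gives $|\rho(t)-\alpha|\le1/(16q^2)$. The claim follows by continuity.

Consequently we may take $\e=(\max m_\nu(\cdot,0))^{1/2}$ throughout this range. By Denjoy's theorem, $\e\to0$ as $\nu\to\infty$.

\medskip
\emph{Step 2. Absence of twist.} For $\varrho\le c_0/\lambda$, let $a(\varrho)\le\lambda$ be the supremum of $|A_q|/m$ over $|t|\le\varrho$ and all $x$. We claim that
\begin{equation}\label{notw}
a(\varrho)\lesssim(\kappa+\e)\lambda+\lambda^2\varrho .
\end{equation}
At $t=0$ choose $x_*$ with $A_q(x_*)=0$. Then $|A_q|\lesssim\kappa\lambda m$ on $I(x_*)$. For $i<q$, (\ref{coc}) and Lemma \ref{dist}(b) give
$$|(f^i)^*A_q-A_q|=|\psi^*A_i-A_i|\lesssim(\kappa+\e)\lambda m .$$
By Lemma \ref{dist}(a), $|A_q|\lesssim(\kappa+\e)\lambda m$ on the whole circle. The bound on $\partial_tA_q$ now gives (\ref{notw}).

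\medskip
\emph{Step 3. A consequence of (S).} Let $\varrho\le c_0/\lambda$, $|t|\le\varrho/2$ and $\rho(t)\ne p/q$, and let $Q=Q(t)$ be as in Lemma \ref{dist}(c). We claim that
\begin{equation}\label{gl}
\frac{|\partial_tY|}{|Y|}\lesssim\frac1\varrho+a(\varrho)Q+\lambda\big(Q^{1/2}+\e^{1/2}Q\big).
\end{equation}
Note that $|\partial_tY|\asymp|A_q|$, and
$$|\partial_t^2Y|=D\psi\,|\partial_tA_q+A_qDA_q+A_q^2\NN_q|\lesssim\lambda^2m .$$
Let $d$ be the smaller of $\varrho/2$ and the distance from $t$ to $\{t':Y(\cdot,t')\equiv0\}$. By (S) and connectedness, $Y$ does not take both signs on $\T\times[t-d,t+d]$. Taylor's formula at $t\pm s$, as in Glaeser's inequality, gives
$$|\partial_tY|\lesssim|Y|/s+\lambda^2ms\qquad(0<s\le d).$$
Taking $s=\min(d,\lambda^{-1}(|Y|/m)^{1/2})$ we get
$$|\partial_tY|/|Y|\lesssim1/d+\lambda(m/|Y|)^{1/2}.$$
If $d<\varrho/2$, then $|Y|\lesssim a(\varrho)\,d\,m$ at every $x$. The second assertion of Lemma \ref{dist}(c) then gives $1/d\lesssim a(\varrho)Q$. Its first assertion completes the proof of (\ref{gl}).

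\medskip
\emph{Step 4. Passing to higher order.} Let $\nu'>\nu$ and $P=q_{\nu'}/q_\nu$. We claim that there is $C_0\ge1$ such that, choosing first $\kappa$ small, then $P_0$ large, and then $\nu$ large, $H(\nu,\lambda)$ implies
\begin{itemize}
\item[(I)] $H(\nu',C_0P^2\lambda)$, if $P\le P_0^2$;
\item[(II)] $H(\nu',P^2\lambda/(2C_0))$, if $P\ge P_0$ and either $P\le P_0^2$ or $\nu'=\nu+1$.
\end{itemize}
We may assume $\e\le\min(\kappa,P_0^{-2})$. The implied constants below do not depend on $P_0$ or $C_0$. Let $t$ be of order $\nu'$ and in the range required by the conclusion. Put $m'=m_{\nu'}$ and $R=\max m/m'$. The order principle gives $m'\lesssim m$, so Lemma \ref{dist} holds at order $\nu'$ with the same $\e$.

If $\nu'=\nu+1$, then $m'=|Y|$ and $Q\asymp P$, so $R\lesssim P+\e P^2$. Suppose instead that $P\le P_0^2$. Then $O(P)$ iterates of $f^{q_{\nu'-1}}-p_{\nu'-1}$ take $x$ out of $I(x)$. By Lemma \ref{dist}(b), consecutive steps have ratio $1+O(\e)$. As $\e P\le1$, we get $R\lesssim P$.

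Split $j\le q_{\nu'}$ into $O(P)$ blocks $j_0,j_1,\dots$, all equal to $q$ except the last, which is at most $q$. Then $A_j=\sum_lB_l$, where $B_l=(f^{lq})^*A_{j_l}$. Put
$$b_l=(|A_{j_l}|/m')\circ f^{lq},\qquad \Sigma=\sup_{x,j}\sum_lb_l .$$
Lemma \ref{dist} at order $\nu'$ gives $|B_l|\lesssim b_lm'$ and $|DB_l|\lesssim\kappa\lambda+\e b_l$. Moreover
$$\partial_tB_l=(f^{lq})^*\partial_tA_{j_l}+A_{lq}\,DB_l-B_l\,DA_{lq}.$$
Summing over $l$,
\begin{equation}\label{three}
\begin{gathered}
|A_j|\lesssim\Sigma\, m',\qquad|DA_j|\lesssim P\kappa\lambda+\e\Sigma,\\
|\partial_tA_j|\lesssim\big(PR\lambda^2+\Sigma(P\kappa\lambda+\e\Sigma)\big)m'.
\end{gathered}
\end{equation}
The last block contributes at most $R\lambda$ to $\Sigma$. If $P\le P_0^2$, it follows that
$$\Sigma\lesssim P^2a(|t|)+P\lambda\lesssim P^2\lambda .$$
Together with (\ref{three}) this proves (I), and fixes $C_0$.

For (II), take $P_0\ge4C_0$ and recall that $|t|\le2C_0c_0/(P^2\lambda)$. We have
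\begin{equation}\label{sig}
\Sigma\lesssim(\kappa+\e^{1/2}+P^{-1/2})P^2\lambda .
\end{equation}
When $P\le P_0^2$, this follows from the preceding bound and (\ref{notw}). When $\nu'=\nu+1$, apply (\ref{gl}) and (\ref{notw}) with $\varrho=c_0/(\lambda P^{1/2})\ge2|t|$. They give $b_l\lesssim(\kappa+\e^{1/2}+P^{-1/2})P\lambda$ for each full block, and (\ref{sig}) follows. Now (\ref{three}) yields
\begin{gather*}
|A_j|\lesssim(\kappa+\e^{1/2}+P^{-1/2})P^2\lambda\, m',\\
|DA_j|\lesssim(\kappa/P+\e)P^2\lambda,\qquad|\partial_tA_j|\lesssim(1/P+\e)P^4\lambda^2m' .
\end{gather*}
With the constants chosen in the stated order, this is (II).

Given $\nu$, let $\nu'$ be the first index with $P\ge P_0$. If $P\le P_0^2$, apply (II). Otherwise $q_{\nu'}/q_{\nu'-1}>P_0$. In that case apply (I) from $\nu$ to $\nu'-1$, if they differ, and then (II) from $\nu'-1$ to $\nu'$. Either way the ratio $\lambda/q_\nu^2$ is at least halved. At the intermediate indices, (I) shows that it grows by a factor at most $C_0$. Iterating, we conclude that
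\begin{equation}\label{allH}
\text{for each $\zeta>0$, $H(\nu,\zeta q_\nu^2)$ holds for all large $\nu$.}
\end{equation}

\medskip
\emph{Step 5. The rotation number.} We show that $H(\nu,\lambda)$ implies
\begin{equation}\label{lip}
q_\nu^2\,|\rho(t)-\alpha|\lesssim\lambda|t|+(q_\nu/q_{\nu+1})^2\qquad\text{for }|t|\le c_0/(2\lambda).
\end{equation}
Let $\Theta=(q\rho-p)/\beta$. As a function of $\rho$, its derivative has modulus $\beta^{-2}\asymp q^2$.

Where $\Theta\ne0$, put $x_i=\psi^i(0)$, and let $z$ be the one of $\varphi^{\pm1}(0)$ towards which this orbit moves. Let $x_l$ be the last point of the orbit not beyond $z$, and define the crossing time
$$T=l+\frac{z-x_l}{Y(x_l)} .$$
It is a locally Lipschitz function of $t$. The order principle gives $T=1/|\Theta|+O(1)$. Since $|Y|\lesssim m$ we also have $T\gtrsim1$, so $T\asymp1/|\Theta|\asymp Q$.

The intervals between consecutive points $x_i$, $i\le l+2$, have disjoint interiors and total length $\lesssim m(0)$, and $|\NN_q|\lesssim1/m(0)$ on them. Hence $D\psi^k(x_i)\asymp|Y(x_{i+k})|/|Y(x_i)|$ for $i+k\le l+1$. With $\varrho=c_0/\lambda$, (\ref{gl}) gives $|\partial_tY|\lesssim\lambda Q|Y|$. Therefore, for $i\le l+1$,
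$$\Big|\frac{dx_i}{dt}\Big|\lesssim|Y(x_i)|\sum_{k<i}\frac{|\partial_tY(x_k)|}{|Y(x_k)|}\lesssim\lambda Q^2|Y(x_i)| .$$
Also $|dz/dt|\lesssim\lambda m(0)\lesssim\lambda Q^2|Y(x_l)|$. It follows that $|dT/dt|\lesssim\lambda T^2$ almost everywhere.

Let $U=\operatorname{sign}(\Theta)/T$, extended by $0$ where $\Theta=0$. This function is continuous, and hence Lipschitz with constant $O(\lambda)$. We have $\Theta=U+O(U^2)$ and $|U(0)|\asymp q_\nu/q_{\nu+1}$. As $\lambda|t|\le1$, we obtain $|\Theta(t)-\Theta(0)|\lesssim\lambda|t|+U(0)^2$, which is (\ref{lip}).

Finally, fix $\zeta>0$. For small $t\ne0$ choose $\nu$ with
$$\frac{c_0}{2\zeta q_{\nu+1}^2}<|t|\le\frac{c_0}{2\zeta q_\nu^2}.$$
By (\ref{allH}) and (\ref{lip}), $|\rho(t)-\alpha|\lesssim\zeta|t|+q_{\nu+1}^{-2}\lesssim\zeta|t|$. Since $\zeta$ is arbitrary and the estimates are uniform in the direction, $d\rho(0)=0$.
\end{proof}

\section{Proof of the main results}\label{proofs}

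\noindent{\bf Proof of Theorem \ref{main}.} By Lemma \ref{red}, the family $f_t$ is defined and satisfies (S). Proposition \ref{flat} shows that (a) implies (b). Proposition \ref{twist} shows that (b) implies (c). That (c) implies (a) is immediate.

Under (c), the map $F^M$ preserves the volume form $d\theta\wedge dV_1\wedge\dots\wedge dV_{n-1}$. So $\mu=1/\det D(\theta,V)$ is a nonvanishing $C^r$ solution of (\ref{mu}) for $F^M$.

If $F^M|_\gamma$ is conjugate to a rotation and $\rho(t_0)=p/q$, then $\Delta_{p,q}(\cdot,t_0)\equiv0$. This excludes the second alternative in Proposition \ref{flat} and proves the last assertion. \qed

\bigskip
\noindent{\bf Proof of Corollary \ref{c1}.} By Lemma \ref{red}(i), an iterate of $F$ preserves a relatively compact tube around $\gamma$. On it, $dz/|\mu|$ is a finite invariant measure that is positive on open sets. By Poincar\'e's recurrence theorem, recurrent points are dense, and Theorem \ref{main} applies. \qed

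\bigskip
\noindent{\bf Proof of Corollary \ref{c2}.} (i) Every point is recurrent, so Theorem \ref{main} applies to every circle.

(ii) Each open subset of $B$ contains a segment on which $\rho$ is not constant, so the image of this segment contains an interval. In particular, parameters with irrational $\rho(t)$ are dense. By Denjoy's theorem, recurrent points are dense.

On such a segment, the values of $\rho$ at local extrema form a countable set, and its values at points of zero derivative form a null set. Hence the set $B^*$ of nonstationary parameters is dense. It is open by Theorem \ref{main}. The normalized conjugacies agree on overlaps, so they define a nonvanishing solution $\mu_0$ of (\ref{mu}) over $B^*$.

Choose smooth functions $\chi_i\ge0$ with compact support in $B^*$ such that the sets $\{\chi_i>0\}$ cover $B^*$. Each $\chi_i(t)\mu_0$, extended by zero, solves (\ref{mu}). If $c_i>0$ decrease fast enough, $\mu=\sum_ic_i\chi_i(t)\mu_0$ has the required properties. \qed

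\bigskip
\noindent{\bf Proof of Corollary \ref{c3}.} No circle is stationary, and recurrent points are dense by Denjoy's theorem. Theorem \ref{main} gives a $C^r$ conjugacy near each circle. The normalized conjugacies are unique, so they patch together to a $C^r$ diffeomorphism $(x,t)\mapsto(\theta_t(x),t)$ of $\T^2$. \qed

\section{Examples}\label{ex}

All the maps below are analytic diffeomorphisms $(x,t)\mapsto(f_t(x),t)$ of an annulus, with first integral $t$. Condition $\mu$ becomes $\mu(f_t(x),t)=Df_t(x)\,\mu(x,t)$. On a circle with irrational rotation number, a continuous solution either vanishes identically or has no zeros. In the latter case it is unique up to a constant factor, and $\int dx/\mu$ gives a $C^1$ conjugacy to a rotation.

\bigskip
\noindent{\bf EXAMPLE 1 (Recurrence is needed).} Let $f$ be an analytic circle diffeomorphism with irrational rotation number that is not $C^1$ conjugate to a rotation \cite{A}. The family $f_t=f+t$ satisfies (b) at $t=0$, but every continuous solution $\mu$ vanishes on that circle. By Theorem \ref{main}, open sets without recurrent points accumulate on it.

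\bigskip
\noindent{\bf EXAMPLE 2 (A constant rotation function).} With the same $f$, take $f_t=f$. Every point is recurrent, and the only continuous solution of (\ref{mu}) is $\mu\equiv0$. So the hypothesis of Corollary \ref{c2}(ii) cannot be dropped.

\bigskip
\noindent{\bf EXAMPLE 3 (A local extremum).} Let $f_t$ be the time-one map of $\dot x=t^2+1-\cos2\pi x$. Integration gives $\rho(t)=|t|\sqrt{2+t^2}$. Every point with $t\ne0$ is recurrent. However, $f_0$ has a single fixed point and is not conjugate to a rotation, and $\rho$ is not differentiable at $0$. Thus local extrema must be included in the definition of a stationary circle.

\bigskip
\noindent{\bf EXAMPLE 4 (A vanishing derivative).} Let $f_t$ be the time-one map of $\dot x=t(t^2+1-\cos2\pi x)$. Each $f_t$ is analytically conjugate to a rotation, and $\rho(t)=t|t|\sqrt{2+t^2}$ is strictly increasing. It is not twice differentiable at $0$, so the differentiability in Corollary \ref{c2}(i) cannot be raised to second order.

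On each circle with irrational rotation number, a continuous solution $\mu$ is a multiple of $t^2+1-\cos2\pi x$. Hence $\mu(0,t)=\mu(1/2,t)\,t^2/(2+t^2)$ there, and $\mu(0,0)=0$. Strict monotonicity of $\rho$ therefore cannot replace (a).

\end{document}
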